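# One prior suffices: a complete class theorem uniform in the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian white noise model we show that every estimation procedure is matched by Bayes' rule under one proper prior that does not depend on the sample size. At every parameter in $\ell^2$ and every sample size $t\ge1$, the risk of the posterior mean and the expected posterior variance are both at most $1+\varepsilon$ times the risk of the procedure, plus $C(\varepsilon)/t$. Here the procedure's risk is its largest value over sample sizes in $[(1-\varepsilon)t,t]$. The order $1/t$ is optimal. A variant has leading constant $1+o(1)$. It gives a single prior that is exactly asymptotically minimax over all Sobolev and Besov balls, with a posterior mean that is admissible at every sample size. A version for log loss, averaged over windows of sample sizes, holds in arbitrary dominated models.

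## 1. Introduction

Under $P_\theta$, $\theta\in\ell^2$, we observe $Y_t=t\theta+W_t$, where the coordinates of $W$ are independent Brownian motions. Let $(\mathcal F_t)$ be the filtration of $Y$. The sufficient statistic $Y_t/t$ follows the Gaussian sequence model with noise variance $1/t$, so $t$ is the sample size. On $\mathcal F_t$,
$$\frac{dP_g}{dP_0}=L_t(g)=\exp\big(\langle g,Y_t\rangle-t\|g\|^2/2\big).$$

Work on Bayesian adaptation asks, one family of parameter sets at a time, whether a prior can do what frequentist estimators do. We answer this question for squared $\ell^2$ loss, for all estimators at once.

### Previous results

*Adaptation up to constants.* Yano and Komaki [15] give a prior whose posterior mean is within a constant factor of minimax over Sobolev ellipsoids, uniformly in the ratio of radius to noise level. Their prior depends on the noise level. Gao and Zhou [5] obtain rate-exact adaptive posterior contraction with a prior that does not; see also [7]. Han [6] proves oracle inequalities, up to constants, for general hierarchical priors.

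*Exact constants.* Exact minimax adaptation was achieved by Efromovich and Pinsker [2] over Sobolev ellipsoids, and by Zhang [16], using empirical Bayes, over all Besov balls. These estimators are not posterior means under a fixed prior. For prediction over Sobolev ellipsoids, [14] attains the exact constant with an improper prior.

*General theorems.* Wald's complete class theorem [13] treats one sample size at a time. Ryabko [10] shows that, on a finite alphabet, one prior matches the *cumulative* log loss of any predictor up to $8\log n+O(\log\log n)$. Cumulative bounds do not control the risk at a given sample size, because the posterior favours the components with the best past performance. This is the catch-up phenomenon of van Erven, Grünwald and de Rooij [3], who address it by replacing the Bayesian marginal with a switch distribution. See [9] for further examples of the tension between Bayesian and frequentist performance.

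### Main results

A *procedure* $\delta=(\delta_s)_{s>0}$ is any family of $\mathcal F_s$-measurable $\ell^2$-valued estimators. No regularity is assumed. Put
$$\bar R^\varepsilon_t(\theta,\delta)=\sup_{(1-\varepsilon)t\le s\le t}E_\theta\|\delta_s-\theta\|^2 .$$
For a prior $\Pi$ with posterior mean $\hat\theta_t$, put
$$R_t(\theta,\Pi)=E_\theta\|\hat\theta_t-\theta\|^2,\qquad V_t(\theta,\Pi)=E_\theta\int\|g-\hat\theta_t\|^2\,\Pi(dg\mid\mathcal F_t).$$
The sum $R_t+V_t$ is the expected squared distance from a posterior draw to $\theta$. Bounding both terms therefore also gives posterior contraction.

**Theorem 1.** For each $\varepsilon\in(0,1/2)$ there is a constant $C(\varepsilon)$ with the following property. For any sequence of procedures $\delta^1,\delta^2,\dots$ there is a discrete proper prior $\Pi$ on $\ell^2$ such that, for all $\theta\in\ell^2$, all real $t\ge1$ and all $n$,
$$\max\{R_t(\theta,\Pi),V_t(\theta,\Pi)\}\le(1+\varepsilon)\bar R_t^\varepsilon(\theta,\delta^n)+C(\varepsilon)\frac{\log(n+1)}t .$$

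One prior can serve for all $\varepsilon$, at an arbitrarily small extra cost.

**Theorem 2.** Let $\Omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. For any sequence of procedures there is a discrete proper prior $\Pi$ such that, for all $\varepsilon\in(0,1/2)$, $\theta\in\ell^2$, $t\ge1$ and $n$,
$$\max\{R_t(\theta,\Pi),V_t(\theta,\Pi)\}\le(1+\varepsilon)\bar R_t^\varepsilon(\theta,\delta^n)+C(\varepsilon,\Omega)\frac{\Omega(t\|\theta\|^2)+\log^2(n+1)}t .$$
In both theorems the posterior mean is admissible over $\ell^2$ for every $t\ge1$.

Let $\mathcal M_t(\Theta)$ be the minimax risk over $\Theta$, and let
$$\mathcal Q_t(\Theta,\Pi)=\sup_{\theta\in\Theta}\max\{R_t(\theta,\Pi),V_t(\theta,\Pi)\}\big/\mathcal M_t(\Theta)\ \ge 1 .$$

**Corollary 3.**

(a) For every procedure $\delta$ there is one prior $\Pi$ such that
$$\limsup_{t\to\infty}\mathcal Q_t(\Theta,\Pi)\le\limsup_{t\to\infty}\frac{\sup_{\theta\in\Theta} E_\theta\|\delta_t-\theta\|^2}{\mathcal M_t(\Theta)}$$
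for every bounded star-shaped $\Theta$ with $t\mathcal M_t(\Theta)/\log t\to\infty$.

(b) There is one prior with $\mathcal Q_t\to1$ on every Besov sequence ball $B^\nu_{p,q}(B)$ with $\nu,B>0$, $1/(\nu+1/2)<p\le\infty$ and $0<q\le\infty$.

(c) Let $\mathcal E(\nu,B)=\{\theta:\sum_j j^{2\nu}\theta_j^2\le B^2\}$. The prior in (b) can be chosen so that, for every $\nu>0$,
$$\sup\{\mathcal Q_t(\mathcal E(\nu,B),\Pi):t\ge1,\ tB^2\ge x\}$$
is finite for $x=1$ and tends to $1$ as $x\to\infty$.

(d) Every bounded convex infinite-dimensional $\Theta\subset\ell^2$ admits a prior on $\ell^2$ with $\mathcal Q_t(\Theta,\Pi)\to1$.

Part (c) is the non-asymptotic adaptation of [15], now with one prior for all noise levels up to $1$ and with a constant tending to $1$.

Section 5 shows that $1/t$ in Theorem 1 cannot be replaced by $o(1/t)$, and that the supremum in $\bar R^\varepsilon_t$ cannot be dropped. Section 6 treats general models, including density estimation.

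These are existence theorems, and the priors are not computationally practical. Outside the Gaussian model we obtain only bounds averaged over windows of sample sizes.

### Method

We build a prior whose marginal likelihood cannot be much improved by following it up to some time and then switching to one of the given estimators. The switch is the device of [3], but here it is absorbed into the prior. Atoms are added greedily, as in Feinstein's maximal code argument [4] and in the spirit of the covering in [10]. Their weights satisfy a strengthened Kraft inequality, as in Barron and Cover [1]. The Gibbs variational inequality and Gaussian integration by parts then turn the likelihood comparison into a risk bound at a single sample size.

## 2. Construction of the prior

We repeatedly use the Cauchy–Schwarz bound
$$P_\theta(F)\le e^{t\|\theta-g\|^2/2}P_g(F)^{1/2},\qquad F\in\mathcal F_t. \tag{1}$$

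Fix a nondecreasing function $\omega:\mathbb R\to[2,\infty)$, constant on $(-\infty,0]$, with $\omega(x)\le\omega(0)+\log(1+x)$ for $x\ge0$. It is chosen as follows.

* For Theorem 1, $\omega\equiv(60/\varepsilon)^2$.
* For Theorem 2, $\omega(x)=2+\min\{\log(1+x),\ \Omega((x^{1/4}/2-1)_+)^{1/2}\}$ for $x\ge0$.

Define
$$\psi(x)=\int_0^x\frac{dv}{\omega(v)},\qquad \varphi(x)=x-\psi(x).$$
Then $\psi$ is concave, increasing and $\frac12$-Lipschitz, and $\psi(x)\ge x/\omega(x)$ for $x\ge0$. The slope of $\varphi$ lies in $[\frac12,1]$.

### 2.1 Tasks

The *scales* are $\tau\in\{1,2,4,\dots\}$. A *task* of scale $\tau$ is a tuple $k=(\tau,m,n,s,T)$, where $m\ge1$, $1\le n\le2^m$, and $s\le T$ belong to the grid $\tau2^{-m}\mathbb Z\cap[\tau/2,2\tau]$.

For given $(\tau,m)$ there are at most $2^{3m+2}$ tasks. Hence the weights $w_k=2^{-4m-2}$ sum to at most $1$ at each scale. Put $\delta_k=\delta^n_s$ and
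$$J_k=\exp\big(\langle\delta_k,Y_T-Y_s\rangle-(T-s)\|\delta_k\|^2/2\big).$$
This is the plug-in forecast of the data on $(s,T]$, and $E_0[J_k\mid\mathcal F_s]=1$.

### 2.2 Locations of the atoms

We place atoms only at points where all the estimators later converge slowly. This will let us avoid a penalty that grows with the number of scales.

**Lemma 4.** For each scale $\sigma$ there is a countable set $G_\sigma\subset\ell^2$ such that every point of $\ell^2$ is within $\sigma^{-1/2}$ of some point of $G_\sigma$, and
$$\tau\big(E_\theta\|\delta_k-\theta\|^2+\|g-\theta\|^2\big)\ge\frac{w_k}{128}\sqrt{\tau/\sigma} \tag{2}$$
for all $g\in G_\sigma$, all $\theta\in\ell^2$ and all tasks $k$ of scale $\tau\ge\sigma$.

*Proof.* For these tasks put $a_k^2=w_k/(4\sqrt{\sigma\tau})$, so that $\sum_k a_k^2\le0.9/\sigma$. Fix $\theta^*$ in a countable dense set.

The $j$th coordinate of $\delta_k$ tends to $0$ almost surely as $j\to\infty$. By (1) we can therefore choose distinct indices $j_k$ such that $|\theta^*_{j_k}|\le a_k/4$ and
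$$P_\theta\big(|(\delta_k)_{j_k}|>a_k/4\big)\le1/2\quad\text{whenever }\|\theta\|\le\|\theta^*\|+2 .$$
Let $g=\theta^*+\sum_ka_ke_{j_k}$, where $(e_j)$ is the standard basis.

If $\|\theta-g\|<a_k/4$, then $\|\theta\|\le\|\theta^*\|+2$ and $\theta_{j_k}\ge a_k/2$. Hence $E_\theta\|\delta_k-\theta\|^2\ge a_k^2/32$. Otherwise $\|\theta-g\|^2\ge a_k^2/16$. In both cases (2) holds. Let $G_\sigma$ consist of these points $g$, one for each $\theta^*$. ∎

### 2.3 The greedy construction

An *atom* $\alpha$ consists of a scale $\tau_\alpha$, a location $g_\alpha\in G_{\tau_\alpha}$ and an integer level $x_\alpha\ge0$. Its *cost* is $b_\alpha=e^{-\varphi(x_\alpha)}$. For each scale $\tau$ fix a *seed*: an atom of scale $\tau$ and level $0$ whose location has norm at most $\tau^{-1/2}$.

Given a family of atoms, a task $k=(\tau,m,n,s,T)$ and $x\in\mathbb Z$, define
$$p_k=\sum_{\alpha:\tau_\alpha=\tau}e^{-x_\alpha}L_T(g_\alpha),\qquad q_{k,x}=J_k\sum_\alpha b_\alpha\,\kappa_\alpha(\tau,x)\,L_s(g_\alpha),$$
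where
$$\kappa_\alpha(\tau,x)=\frac{\min(\tau/\tau_\alpha,\tau_\alpha/\tau)^{1/2}}{\big(1+|x-x_\alpha-\log(\tau_\alpha/\tau)|\big)^2}.$$
If the total cost at each scale is at most $B$, then
$$\sum_{x\in\mathbb Z}E_0q_{k,x}\le B\cdot\frac{\pi^2}3\sum_{i\in\mathbb Z}2^{-|i|/2}\le20B. \tag{3}$$

A *check* is a tuple $(k,x,u,g)$ with $x\in\mathbb Z$, an integer $u\ge1$, and $g\in G_\tau$, where $\tau$ is the scale of $k$. Its event is
$$F(k,x,u,g)=\Big\{e^{-x}L_T(g)>p_k\ \text{ and }\ e^{-\varphi(x)}L_T(g)<\tfrac1{50}w_ke^{-2u}q_{k,x}\Big\}.$$

**Lemma 5.** There is a countable family of atoms, containing the seeds, with total cost at most $2$ at each scale and with
$$P_g\big(F(k,x,u,g)\big)\le e^{-u}\quad\text{for every check.} \tag{4}$$

*Proof.* Start with the seeds. Run through a sequence in which every check with $x\ge0$ appears infinitely often. Whenever (4) fails for the current family, add the atom with scale $\tau$, location $g$ and level $x$.

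Stop at any finite stage, and let $B<\infty$ be the supremum over scales of the total cost. Fix $(k,x,u)$. Let $g_1,\dots,g_M$ be the locations added so far by checks with this triple, in order. Let $F_1,\dots,F_M$ be the corresponding events, as they were defined at the moments of addition. Both $p_k$ and $q_{k,x}$ only increase, so on $F_i$ we have
$$L_T(g_i)>\sum_{l<i}L_T(g_l),\qquad e^{-\varphi(x)}L_T(g_i)<\tfrac1{50}w_ke^{-2u}q_{k,x},$$
where $q_{k,x}$ now denotes its present value. Apply this at each sample point to the last $i$ for which $F_i$ occurs. This gives
$$\sum_ie^{-\varphi(x)}L_T(g_i)1_{F_i}\le\tfrac1{25}w_ke^{-2u}q_{k,x}.$$
Take $E_0$ and use $P_{g_i}(F_i)>e^{-u}$ to obtain
$$Me^{-\varphi(x)}\le \tfrac1{25}w_ke^{-u}E_0q_{k,x}.$$
Sum over $x$, $u$ and the tasks of one scale, using (3), and add the cost $1$ of the seed. The result is
$$B\le1+\frac{20B}{25(e-1)}\le1+\frac B2 .$$
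So $B\le2$ at every stage, and hence in the limit.

It remains to verify (4) for the limiting family. If a check ever triggers an addition, its event is empty from then on, since $p_k\ge e^{-x}L_T(g)$. Any other check with $x\ge0$ satisfies (4) at infinitely many stages. Its limiting event is contained in the liminf of its events at those stages, so Fatou's lemma gives (4).

If $x<0$, the event implies $q_{k,x}/L_T(g)>50e^{2u}$. Then (4) follows from Markov's inequality and (3). ∎

For this family, define
$$\Pi\ \propto\ \sum_\alpha\tau_\alpha^{-1}e^{-x_\alpha}\,\mathrm{Dirac}(g_\alpha).$$
Since $e^{-x_\alpha}\le b_\alpha$, the total mass before normalization is at most $4$. So $\Pi$ is proper.

## 3. Proof of Theorems 1 and 2

### 3.1 Gaussian identities

Fix $\theta$ and $t\ge1$, and let $\tau$ be the scale with $\tau\le t<2\tau$. Write $R=tR_t(\theta,\Pi)$ and $V=tV_t(\theta,\Pi)$. Set
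$$Z=W_t/\sqrt t,\qquad v_\alpha=\sqrt t\,(g_\alpha-\theta),\qquad y_\alpha=x_\alpha+\log(\tau_\alpha/t),$$
$$H_\alpha(\lambda)=\lambda\langle v_\alpha,Z\rangle-\lambda^2\|v_\alpha\|^2/2,\qquad H_\alpha=H_\alpha(1)=\log\frac{L_t(g_\alpha)}{L_t(\theta)} .$$
For $s\ge0$ let
$$X_s=-\log\sum_\alpha e^{-y_\alpha}\frac{L_s(g_\alpha)}{L_s(\theta)},\qquad X=X_t .$$
The posterior weight of the atom $\alpha$ at time $t$ is $\rho_\alpha=e^{X-y_\alpha+H_\alpha}$. Let $A$ be an atom drawn from $\rho$. From now on $E$ denotes expectation under $P_\theta$, including this draw.

**Lemma 6.** The variables $X$, $y_A$, $\|v_A\|$ and $\langle v_A,Z\rangle$ are square integrable, and
$$E\|v_A\|^2=R+V,\qquad E\langle v_A,Z\rangle=V,\qquad \operatorname{Var}X\le R .$$

*Proof.* First consider a finite family of atoms, and let $\bar v=\sum\rho_\alpha v_\alpha$, so that $R=E\|\bar v\|^2$. The first identity is the variance decomposition. Since $\nabla_Z\rho_\alpha=\rho_\alpha(v_\alpha-\bar v)$, Gaussian integration by parts gives the second. Since $\nabla_ZX=-\bar v$, the Gaussian Poincaré inequality gives the third assertion.

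To pass to the limit, let $o$ be the seed of scale $1$, and put $z_\alpha=x_\alpha+\log\tau_\alpha$. In every subfamily containing $o$, the posterior weight of $\alpha$ is at most
$$\bar\rho_\alpha=\min\{1,e^{-z_\alpha+H_\alpha-H_o}\}.$$
For $\eta\in[0,1]$ we have $\bar\rho_\alpha\le e^{\eta(-z_\alpha+H_\alpha-H_o)}$. With $d=\|v_\alpha\|$,
$$Ee^{\eta(H_\alpha-H_o)}\le\exp\big(-\eta(1-\eta)d^2/2+d\|v_o\|+\|v_o\|^2\big).$$
Under the corresponding exponential tilt, $\langle v_\alpha,Z\rangle$ is normal, with variance $d^2$ and mean at most $d(d+\|v_o\|)$ in absolute value. Take $1-\eta=\frac12(1+z_\alpha)^{-1/4}$ and maximize over $d$. This gives
$$E\big[\bar\rho_\alpha(1+z_\alpha+d+|\langle v_\alpha,Z\rangle|)^2\big]\le c\exp(-z_\alpha+cz_\alpha^{3/4}),$$
with $c$ depending on $\theta$ and $t$. The right side is summable, because the cost at each scale is at most $2$ and $\psi(x)/x^{3/4}\to\infty$.

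Dominated convergence now gives the two identities and the integrability of the variables involving $A$. All moments of $X$ are finite, since $X\le y_o-H_o$ and $Ee^{-X}\le4t$. Fatou's lemma, applied to the difference of two independent copies of $X$, gives the variance bound. ∎

Put $\Delta=E(y_A-X)_+$. We have $y_A-X=H_A-\log\rho_A\ge H_A$, and $EH_A=(V-R)/2$ by Lemma 6. Therefore
$$V\le R+2\Delta,\qquad E|y_A-X|\le2\Delta+R/2. \tag{5}$$

### 3.2 Two tasks

Fix $\varepsilon$ and $n$. Let $r=t\bar R_t^\varepsilon(\theta,\delta^n)$, which we may assume finite. Put
$$\gamma=\varepsilon/60,\qquad N=2+r+R+V+\Delta,\qquad \ell=\log N+\log(n+1).$$
By Lemma 6, $N$ is finite. From here on, $C$ denotes constants depending only on $\varepsilon$ and $\omega$.

Let $m$ be the least integer with $2^m\ge\max\{n,\gamma^{-2},1+r\}$. In the grid of $(\tau,m)$ choose three points:

* $T$, the first point $\ge t$;
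* $s_1$, the last point $\le t$;
* $s_2=\lambda^2t$, a point with $\gamma\le1-\lambda\le2\gamma$, which exists because the spacing is at most $\gamma^2t$.

Both $s_i$ lie in $[(1-\varepsilon)t,t]$. The tasks $k_i=(\tau,m,n,s_i,T)$ have the same weight $w$, and $\log(1/w)\le C\ell$. Define
$$D_i=\log\frac{L_T(\theta)}{L_{s_i}(\theta)J_{k_i}}=\frac{T-s_i}2\|\delta_{k_i}-\theta\|^2-\langle\delta_{k_i}-\theta,W_T-W_{s_i}\rangle .$$
Since $T-s_1\le t/(1+r)$ and $T-t\le\gamma^2t$,
$$E|D_1|\le2,\qquad ED_2\le(1-\lambda^2+\gamma^2)\,r/2. \tag{6}$$

Let $\Lambda_\alpha=(\log(\tau/\tau_\alpha))_+$. By (2), $e^{\Lambda_\alpha/2}\le128(1+r+\|v_\alpha\|^2)/w$. Thus $Ee^{\Lambda_A/2}\le128N/w$, and so
$$\|\Lambda_A\|_{L^4}\le C\ell. \tag{7}$$

With $\bar x=EX$, define
$$\Gamma_\alpha=2\Lambda_\alpha+2\log(1+|y_\alpha-\bar x|),\qquad U_s=-\log\sum_\alpha e^{-\varphi(y_\alpha)-\Gamma_\alpha}\frac{L_s(g_\alpha)}{L_s(\theta)}.$$
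By (5), (7), Lemma 6 and Jensen's inequality,
$$E\Gamma_A\le C\ell. \tag{8}$$

We have $y_\alpha\ge x_\alpha+\log(\tau_\alpha/\tau)-\log2$, and the slope of $\varphi$ lies in $[\frac12,1]$. Hence
$$e^{-\varphi(y_\alpha)-2\Lambda_\alpha}\le2b_\alpha\min(\tau/\tau_\alpha,\tau_\alpha/\tau)^{1/2},\qquad\sum_\alpha e^{-\varphi(y_\alpha)-2\Lambda_\alpha}\le24. \tag{9}$$
In particular $e^{-U_s}$, like $e^{-X_s}$, is a positive $P_\theta$-martingale. Bounding its sum below by one term shows that $U_s$ is integrable.

We will use the following fact several times: if $Ee^\zeta\le1$, then $E\zeta_+\le1$ and $E\zeta\le0$. For the two martingales it gives
$$E(X-X_T)_+\le1,\qquad E(U_{s_1}-U_t)_+\le1. \tag{10}$$

### 3.3 The likelihood comparison

**Lemma 7.** For $i=1,2$,
$$E\big(\varphi(X)-U_{s_i}-D_i\big)_+\le C\ell .$$

*Proof.* Drop the index $i$. We have
$$1+|x-x_\alpha-\log(\tau_\alpha/\tau)|\le2(1+|x-\bar x|)(1+|y_\alpha-\bar x|).$$
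Together with (9), this gives
$$\frac{q_{k,x}}{L_T(\theta)}\ge\frac{e^{-U_s-D}}{8(1+|x-\bar x|)^2}. \tag{11}$$
Also $p_k/L_T(\theta)\le e^{-X_T}$, because $y_\alpha\le x_\alpha$ for atoms of scale $\tau$.

Choose $g\in G_\tau$ with $\tau\|g-\theta\|^2\le1$, and put $\xi=\log(L_T(g)/L_T(\theta))$. Then $E|\xi|\le3$. For $z>0$ let
$$u(x)=\lceil z+4\log(1+|x-\bar x|)\rceil .$$
By (1) and (4),
$$P_\theta\Big(\bigcup_{x\in\mathbb Z}F(k,x,u(x),g)\Big)\le\sum_{x\in\mathbb Z} e^{1-u(x)/2}\le9e^{-z/2}.$$

Let $x^*=\lceil\min(X,X_T+\xi)\rceil-1$. Since $x^*<X_T+\xi$, the first condition defining $F(k,x^*,u(x^*),g)$ always holds. So outside the union above, the second condition fails. By (11), this gives
$$\varphi(x^*)-U_s-D\le\xi+\log(400/w)+2+10\log(1+|x^*-\bar x|)+2z .$$
Integrating the tail bound over $z$,
$$E(\varphi(x^*)-U_s-D)_+\le C\ell+10\,E\log(1+|x^*-\bar x|).$$

Finally, $0\le X-x^*\le1+(X-X_T)_++|\xi|$, so $E|X-x^*|\le5$ by (10). Lemma 6 then gives $E|x^*-\bar x|\le5+\sqrt R$. The claim follows from Jensen's inequality and the fact that $\varphi$ is $1$-Lipschitz. ∎

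### 3.4 The posterior variance

Define
$$\zeta=\psi(y_A)-\Gamma_A-X+U_t .$$
The formula for $\rho_\alpha$ gives $E[e^\zeta\mid\mathcal F_t]=1$. We also have the identity
$$\psi(y_A)-\psi(X)=\zeta+\Gamma_A+\big(\varphi(X)-U_{s_1}-D_1\big)+D_1+(U_{s_1}-U_t).$$
By (6), (8), (10) and Lemma 7,
$$E\big(\psi(y_A)-\psi(X)\big)_+\le C\ell. \tag{12}$$

In Theorem 1, $\psi$ is linear, so (12) gives $\Delta\le C\ell$.

In Theorem 2 we truncate. Let $K=1+t\|\theta\|^2$. The seed $\alpha$ of scale $\tau$ has $y_\alpha\le0$ and $\|v_\alpha\|^2\le4K$. Hence $X\le-H_\alpha$ and $\|X_+\|_{L^4}\le CK$. By (9),
$$E\exp\big(\psi(y_A)-2\Lambda_A-X\big)=\sum_\alpha e^{-\varphi(y_\alpha)-2\Lambda_\alpha}\le24 .$$
With (7), it follows that $\|\psi(y_A)_+\|_{L^4}\le C(K+\ell)$. Since $y\le C(1+\psi(y)^2)$ for $y\ge0$, we get $E(y_A)_+^2\le Cx_0$, where $x_0=(K+\ell)^4$. Therefore
$$\Delta\le\omega(x_0)\,E\big(\psi(y_A)-\psi(X)\big)_++E(y_A-x_0)_+\le C\ell\,\omega(x_0)+C .$$
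By the choice of $\omega$,
$$\omega(x_0)\le\omega(16K^4)+\omega(16\ell^4)\le\Omega(t\|\theta\|^2)^{1/2}+C\ell .$$
Thus $\Delta\le C\ell^2+C\,\Omega(t\|\theta\|^2)$.

Put $S=\log(n+1)$ for Theorem 1 and $S=\Omega(t\|\theta\|^2)+\log^2(n+1)$ for Theorem 2. Since $\log^2N=o(N)$, in both cases
$$\Delta\le\gamma N+CS. \tag{13}$$

### 3.5 The posterior mean

Because $W_{s_2}$ has the law of $\lambda W_t$, the variable $U_{s_2}$ has the same law as
$$\tilde U=-\log\sum_\alpha\exp\big(-\varphi(y_\alpha)-\Gamma_\alpha+H_\alpha(\lambda)\big).$$
The variable
$$\tilde\zeta=\psi(y_A)-\Gamma_A+H_A(\lambda)-H_A-X+\tilde U$$
satisfies $E[e^{\tilde\zeta}\mid\mathcal F_t]=1$, so $E\tilde\zeta\le0$. Lemma 7 gives $E\tilde U\ge E\varphi(X)-ED_2-C\ell$. Using (8), we obtain
$$E[H_A(\lambda)-H_A]\le ED_2+E[\psi(X)-\psi(y_A)]+C\ell. \tag{14}$$

By Lemma 6, the left side of (14) equals
$$\frac{1-\lambda^2}2\,R-\frac{(1-\lambda)^2}2\,V .$$
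The coefficient of $V$ is of second order in $1-\lambda$. This is what gives the sharp constant.

For the right side, concavity gives $\psi(X)-\psi(y)\le\psi(|X-y|)+y_-/2$. Moreover $(y_\alpha)_-\le\Lambda_\alpha+1$. By (5), (7) and Jensen's inequality,
$$E[\psi(X)-\psi(y_A)]\le\psi(2N)+C\ell\le2\gamma^2N+C\ell .$$
The last step uses $\omega\equiv\gamma^{-2}$ for Theorem 1, and $\omega(x)\to\infty$ for Theorem 2.

Divide (14) by $(1-\lambda^2)/2\ge\gamma/2$ and use (6). This gives
$$R\le(1+\gamma)r+2\gamma V+4\gamma N+C\ell\le r+7\gamma N+CS .$$
By (5) and (13), $V\le r+9\gamma N+CS$. Adding the bounds for $R$, $V$ and $\Delta$ gives $N\le3r+17\gamma N+CS$, so $N\le6r+CS$. Hence
$$\max(R,V)\le(1+54\gamma)r+CS\le(1+\varepsilon)r+CS .$$
Dividing by $t$ proves the inequalities of Theorems 1 and 2.

### 3.6 Admissibility

The prior weights are proportional to $e^{-z_\alpha}$, and the proof of Lemma 6 shows that $\sum z_\alpha e^{-z_\alpha}<\infty$.

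Let $\theta=g_\alpha$, and write $d_\beta^2=t\|g_\beta-g_\alpha\|^2$ for each atom $\beta$. From $\rho_\beta\le(\rho_\beta/\rho_\alpha)^{1/2}$ we get
$$E\rho_\beta\le\exp\big((z_\alpha-z_\beta)/2-d_\beta^2/8\big).$$
So the atoms with $d_\beta^2>32(z_\alpha+z_\beta)$ contribute at most an absolute constant to $Ed_A^2$. The others contribute at most $32E(z_\alpha+z_A)$.

When $\alpha$ is drawn from the prior, $A$ also has the prior law. The Bayes risk is therefore finite. The loss is strictly convex and all $P_\theta$ are equivalent on $\mathcal F_t$, so the posterior mean is the almost surely unique Bayes rule. It is therefore admissible. ∎

## 4. Proof of Corollary 3

**(a)** Use Theorem 2 with $\Omega(x)=\log(e+x)$. If $\Theta$ is star-shaped and $0<\lambda\le1$, then $\lambda\Theta$ is a translate of a subset of $\Theta$. By scaling,
$$\mathcal M_{\lambda^2t}(\Theta)=\lambda^{-2}\mathcal M_t(\lambda\Theta)\le\lambda^{-2}\mathcal M_t(\Theta). \tag{15}$$
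Let $c$ be the right side in (a). Then
$$\sup_\Theta\bar R_t^\varepsilon(\theta,\delta)\le(c+o(1))\,\mathcal M_t(\Theta)/(1-\varepsilon).$$
The remainder in Theorem 2 is $O(t^{-1}\log t)=o(\mathcal M_t(\Theta))$. Let $t\to\infty$ and then $\varepsilon\to0$.

**(b)** Zhang [16, Theorem 3.4 and (3.10)] gives one procedure whose maximal risk is $(1+o(1))\mathcal M_t$ on each of these balls, and $t\mathcal M_t\asymp t^{1/(2\nu+1)}$. Apply (a).

**(c)** The quantity $t\mathcal M_t(\mathcal E(\nu,B))$ is a positive nondecreasing function of $tB^2$. We use Pinsker's theorem [8; 12, Chapter 3]. As $tB^2\to\infty$, this quantity has order $(tB^2)^{1/(2\nu+1)}$. The linear estimator with weights $(1-(j/\mu)^\nu)_+$ has maximal risk $(1+o(1))\mathcal M_t$, for a suitable $\mu$ of the same order.

Enumerate the positive rationals as $\nu_1,\nu_2,\dots$. Add to Zhang's procedure all procedures
$$s\mapsto\big((1-(j/d)^{\nu_i})_+\,Y_{s,j}/s\big)_{j\ge1},\qquad i,d\ge1,$$
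indexed so that $n\le1+(i+d)^2$. Apply Theorem 2 with $\Omega(x)=\log(e+x)$.

Take $\nu_i\ge\nu$ and $d=\lceil\mu\rceil$. The squared bias is at most that of Pinsker's estimator. The ratio of the variances tends to
$$\int_0^1(1-x^{\nu_i})^2dx\Big/\int_0^1(1-x^\nu)^2dx .$$
Passing to $\bar R^\varepsilon_t$ costs at most a factor $(1-\varepsilon)^{-1}$. The remainder is $O(t^{-1}\log^2(tB^2))=o(\mathcal M_t)$, uniformly in $t\ge1$. Let $tB^2\to\infty$, and then $\varepsilon\to0$ and $\nu_i\downarrow\nu$.

When $tB^2$ lies in a bounded subset of $[1,\infty)$, comparison with the zero estimator ($d=1$) shows that $\mathcal Q_t$ is bounded.

**(d)** By (15), $t\mathcal M_t(\Theta)$ is nondecreasing. It tends to infinity because $\Theta$ contains a Euclidean ball of every finite dimension. Apply Theorem 2 to an asymptotically minimax procedure, with $\Omega(x)=1+(x\mathcal M_x(\Theta))^{1/2}$. On the bounded set $\Theta$ we have $\Omega(t\|\theta\|^2)=O((t\mathcal M_t)^{1/2})$. Conclude as in (a). ∎

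## 5. Sharpness

The leading constant $1$ cannot be lowered, as comparison with a minimax procedure shows. The other two features of Theorem 1 are also needed. In this section $R_t+V_t$ denotes the expected squared loss of a posterior draw, for an arbitrary prior.

**Proposition 8.** Let $\varepsilon\in(0,1/2)$.

(a) There is a procedure $\delta$ for which no prior and no constant $c$ satisfy $R_t+V_t\le c\bar R_t^\varepsilon(\theta,\delta)+o(1/t)$ uniformly on the unit ball.

(b) There is a procedure $\delta$ for which no prior and no constant $c$ satisfy $R_t+V_t\le cE_\theta\|\delta_t-\theta\|^2+c/t$ for all $\theta$ and all $t\ge1$.

*Proof.* (a) Let $t_j=16^j$ and $a_j=t_j^{-1/2}e_1$. Put $\delta_s=a_j$ on $[2t_j,4t_j]$ and $\delta_s=0$ elsewhere. The benchmark vanishes at $(\theta,t)=(0,t_j)$ and at $(a_j,4t_j)$.

Let $B_j$ and $B_j'$ be the disjoint balls of radius $t_j^{-1/2}/3$ about $0$ and $a_j$. Suppose the bound holds. Then the posterior mass of $B_j$ tends to $1$ in probability at the first pair, and that of $B'_j$ does so at the second. In particular both balls eventually have positive prior mass.

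For either ball $B$ and either pair $(\theta,t)$, let
$$I=\frac1{\Pi(B)}\int_B\frac{L_t(g)}{L_t(\theta)}\,\Pi(dg).$$
Then $E_\theta I=1$, and Jensen's inequality gives $E_\theta I^{-1}\le\sup_{g\in B}e^{t\|g-\theta\|^2}\le e^8$. So the posterior odds of the two balls differ from their prior odds by a factor bounded in probability above and below. This forces $\Pi(B_j')/\Pi(B_j)$ to tend both to $0$ and to $\infty$, a contradiction.

(b) Choose disjoint dense subsets $S_{ij}$ of $(1,2)$. Put $\delta_s=ie_j$ on $S_{ij}$ and $\delta_s=0$ elsewhere. The bound would give $R_s+V_s\le c$ at $\theta=ie_j$ for all $s\in S_{ij}$.

The map $s\mapsto L_s$ is continuous in $L^1(\Pi\otimes P_0)$. So the posterior is continuous in $s$ in total variation, in probability. Truncating the loss and letting $s\downarrow1$ gives $R_1+V_1\le c$ at every $ie_j$.

The $j$th coordinate of a posterior draw at time $1$ tends to $0$ in $P_0$-probability as $j\to\infty$. By (1), the same holds under $P_{ie_j}$ for fixed $i$. Hence $i^2\le c$ for all $i$, a contradiction. ∎

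## 6. Arbitrary models and density estimation

The greedy idea does not need Gaussian structure. Let $(\mathcal F_t)_{t=0,1,\dots}$ be a filtration of countably generated $\sigma$-fields. Let $\{P_\theta\}$ be any model with densities $L_t(\theta)$ on $\mathcal F_t$ with respect to a probability measure $\mu$.

**Theorem 9.** For $k=1,2,\dots$, let $s_k<T_k$, and let $J_k\ge0$ be $\mathcal F_{T_k}$-measurable with $E_\mu[J_k\mid\mathcal F_{s_k}]\le1$. Let $w_k>0$ with $\sum w_k\le1$. Then there is a discrete prior on the model whose marginal densities $p_t$ satisfy
$$E_\theta\Big(\log\frac{J_k}{p_{T_k}/p_{s_k}}\Big)_+\le\log\frac1{w_k}+4\qquad\text{for all }\theta\text{ and }k .$$

*Proof.* Choose a countable set $\Theta_0$ of parameters that is dense in the model in total variation on each $\mathcal F_t$. Start with a probability measure charging every point of $\Theta_0$. Then $p_t>0$ almost surely under every $P_\theta$. We add mass to this measure, and write $p_t$ for its current unnormalized marginal.

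Visit each triple $(k,u,\theta)$, with integer $u\ge1$ and $\theta\in\Theta_0$, infinitely often. At a visit, set $q=\frac12w_ke^{-2u}J_kp_{s_k}$ and $L=L_{T_k}(\theta)$. Add at $\theta$ the least mass $a\ge0$ such that
$$P_\theta(p_{T_k}+aL<q)\le e^{-u}.$$
A least such $a$ exists, since the probability is right-continuous in $a$ and tends to $0$.

Stop at a finite stage with total mass $B$, and let $\bar q$ be the value of $q$ for $(k,u)$ at that stage. Each earlier addition for this pair satisfies
$$ae^{-u}\le\int_0^aP_\theta(p_{T_k}+a'L<\bar q)\,da'=E_\mu\big[\min(p_{T_k}+aL,\bar q)-\min(p_{T_k},\bar q)\big],$$
where $p_{T_k}$ is the marginal just before that addition. The marginal only increases, so the right sides sum to at most $E_\mu\bar q\le w_ke^{-2u}B/2$. Summing over $k$ and $u$ gives $B\le1+B/2$. The limiting measure is therefore finite.

By monotone convergence, its marginals satisfy
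$$P_\theta\big(p_{T_k}<\tfrac12w_ke^{-2u}J_kp_{s_k}\big)\le e^{-u}$$
for all $\theta\in\Theta_0$. By density this holds for all $\theta$, and it is unchanged by normalization. Integrating the tail bounds the expectation by $\log(2/w_k)+2\sum_{u\ge0}e^{-u}\le\log(1/w_k)+4$. ∎

**Density estimation.** Consider i.i.d. observations $\xi_1,\xi_2,\dots$ from a density $f$ in any dominated model on a countably generated sample space. Let $\hat f_i$ be arbitrary density estimators based on $i$ observations. For $j\ge0$ take
$$s_j=2^j,\qquad T_j=2^{j+1},\qquad w_j=\frac1{(j+1)(j+2)},\qquad J_j=\prod_{i=s_j}^{T_j-1}\hat f_i(\xi_{i+1}).$$
Theorem 9 gives one prior whose posterior mean densities $f_i^\Pi$ satisfy, for every $f$ in the model and every $M=2^j$,
$$\frac1M\sum_{i=M}^{2M-1}E_f\,\mathrm{KL}(f\,\|\,f_i^\Pi)\le\frac1M\sum_{i=M}^{2M-1}E_f\,\mathrm{KL}(f\,\|\,\hat f_i)+\frac{2\log(2+\log_2M)+4}M .$$
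This is a non-asymptotic comparison with leading constant one, under no entropy, smoothness or boundedness assumption.

**Cumulative loss.** Take instead the windows $(0,n]$, with weights $w_n\propto1/(n\log^2(n+1))$. The cumulative regret against any given predictor is then at most $\log n+2\log\log(n+2)+O(1)$. This improves the bound of [10] and removes its restriction to finite alphabets.
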